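\documentclass[a4paper, 11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Keywords}[1]{\par\noindent{\small{\em Keywords\/}: #1}}

\title{Identifying Multi-Dimensional Markov Processes\\ from Optimal Stopping Values}
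\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose we know the values of a family of discounted optimal stopping problems, all posed for one process and one starting point. For diffusions on the line, the inverse problem of recovering the process has been solved by convex duality.

In this article we treat the question of uniqueness on a general state space. A Feller process whose range has zero potential, such as an elliptic diffusion in dimension $d\geq 2$, is the only c\`adl\`ag adapted process with its optimal stopping values. The competitor is not assumed to be Markov. For Brownian motion on the line this statement is false. Among Feller diffusions we prove uniqueness without ellipticity or smoothness, and in $\R^d$ we need only a finite-dimensional family of objective functions. The only possible obstruction is a one-sided, one-dimensional piece of the dynamics, which a martingale never has. The proofs rely on potential theory.
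\smallskip

\Keywords{{\it optimal stopping, inverse American option problem, hitting distributions, Blumenthal--Getoor--McKean theorem, fake Brownian motion}}
\end{abstract}

\section{Introduction}

In a perpetual optimal stopping problem we watch a process which starts from a known point, and we stop it so as to make the expected discounted value of an objective function as large as possible. The forward problem is to calculate this value for each member of a family of objective functions. The inverse problem begins with the values and asks for the process. In finance the values are prices of perpetual American options, and the inverse problem is one of calibration. It is essential to the problem that the starting point cannot be varied: the market quotes many contracts, but only at today's spot.

Alfonsi and Jourdain~\cite{AJ1,AJ2} recover a local volatility by means of a duality between puts and calls. Ekstr\"om and Hobson~\cite{EH} use convex duality to construct a model from put prices which need not be smooth, and Lu~\cite{Lu} treats discrete strikes. Hobson and Klimmek~\cite{HK} pose the question for general objective functions. They characterise existence and uniqueness for generalised diffusions in natural scale which are started and reflected at zero, and they observe that uniqueness is lost if the scale is unknown. Klimmek~\cite{K} adds running rewards. (In Kruse and Strack~\cite{KS} the unknown is the payoff rather than the process.) As far as we know, all solutions to date concern real-valued diffusions. They depend on the fact that the optimal rule is a threshold, so that the values are a transform of a single eigenfunction. In higher dimensions the threshold becomes a free boundary, and there is no such transform.

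In this article we ask whether the values identify the process in any dimension. It turns out that for $d\geq2$ they identify much more than they do on the line. Our first result is that the values of an elliptic diffusion are shared by no other c\`adl\`ag adapted process. They determine the drift and the whole covariance matrix, and they also force the Markov property and time-homogeneity. The same holds for every Feller process whose range has zero potential. By contrast, on the line we construct a continuous martingale which is not a Brownian motion but which has all the Brownian values.

Our second result concerns arbitrary Feller diffusions. These may be degenerate or sticky, and they may live on a graph, on a fractal or in infinite dimensions. Such a process is determined among Feller diffusions by its values unless it contains what we call a corridor. The reflecting diffusions of~\cite{HK} are the prototype of a corridor, so the non-uniqueness noticed there is the only kind which can occur. In particular, every Feller diffusion in $\R^d$ which is a local martingale is identified by an explicit family of objective functions with $3(d+1)$ parameters.

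The values determine discounted hitting distributions, and so our results are related to the theorem of Blumenthal, Getoor and McKean~\cite{BGM} that Markov processes with equal hitting distributions are time changes of each other. That theorem, like its extension by Glover~\cite{Glover}, takes data from {\em every} starting point. Arbib~\cite{Arbib}, Denzel~\cite{Denzel} and Chacon and Jamison~\cite{CJ} admit non-Markov competitors, but they prescribe the hitting distributions {\em conditionally on the past}. We have only unconditional expectations from one point, and most of the work lies in extracting conditional information from them. An advantage of the approach is that we never have to locate an optimal stopping boundary.

\section{The Forward and Inverse Problems on a General State Space}
\label{s:setup}

Let $E$ be a Polish space with a compatible metric, and fix $x_0\in E$ and a discount parameter $\rho>0$. Balls are open unless we say otherwise. We write $C_b$ for the bounded continuous functions on $E$ and $C_b^+$ for the non-negative ones.

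A {\em model} is a c\`adl\`ag $E$-valued process $Y$ with $Y_0=x_0$, adapted to a filtration $(\F_t)$ which satisfies the usual conditions. The filtration may carry hidden factors. For an objective function $G\geq0$ the forward problem is to calculate
\[ V_Y(G)=\sup_\tau \E[e^{-\rho\tau}G(Y_\tau)], \]
where $\tau$ runs over stopping times, and discounted quantities are zero at time $\infty$. The inverse problem is to recover $Y$ from $V_Y$.

By a {\em Feller process} $X$ we mean a time-homogeneous Markov family $(\Prob_x)_{x\in E}$ with c\`adl\`ag paths and infinite lifetime, whose semigroup $(P_t)$ preserves $C_b$. Such a process is strong Markov, and it may have absorbing points. It is a {\em Feller diffusion} if its paths are continuous and $x\mapsto\Prob_x$ is weakly continuous on $C([0,\infty),E)$. The value $V_X$ is always calculated under $\Prob_{x_0}$. We say that a model $Y$ is a {\em copy} of $X$ if
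\[ \E[f(Y_{s+t})\mid\F_s]=P_tf(Y_s), \qquad s,t\geq0,\ f\in C_b . \]

Let $H_A=\inf\{t\geq0:Y_t\in A\}$ and $H_z=H_{\{z\}}$. For an open set $O$ the discounted hitting distribution is the measure
\[ \pi_O(\cdot)=\E[e^{-\rho H_O};\,Y_{H_O}\in\cdot\,]. \]
It can be found by differentiating the values. This is an envelope argument of the kind used on the line in~\cite{EH,K}.

\begin{lemma}\label{l:envelope}
Let $O$ be open, and let $\phi\geq0$ be continuous and bounded on $O$. In any model,
\[ \pi_O(\phi)=\lim_{\e\downarrow0}\frac{V_Y(\one_O(1+\e\phi))-V_Y(\one_O)}{\e}. \]
Two models whose values agree on $C_b^+$ have the same $\pi_O$ for every open $O$.
\end{lemma}

The proof is in the Appendix. For a Feller process define the potential kernel
\[ Uf(x)=\int U(x,dz)f(z)=\E_x\int_0^\infty e^{-\rho t}f(X_t)\,dt , \]
and let $R_t$ be the closure of $\{X_s:s\leq t\}$, which is compact.

\begin{definition}
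$X$ is {\em thin} if, $\Prob_{x_0}$-almost surely, $U(x,R_t)=0$ for all $t$ and all $x\in R_t$.
\end{definition}

We can now summarise the main results. The precise statements are Theorems~\ref{t:rigid} and~\ref{t:diffusion}, Corollary~\ref{c:family} and Proposition~\ref{p:fake}.

\medskip\noindent{\bf Uniqueness among all models:} If $X$ is a thin Feller process, then every model $Y$ with $V_Y=V_X$ on $C_b^+$ is a copy of $X$. For Brownian motion in $\R^d$ this conclusion holds if and only if $d\geq2$.

\medskip\noindent{\bf Uniqueness among diffusions:} A Feller diffusion without corridors is determined among Feller diffusions by the measures $\pi_{N\cup W}$, where $N$ and $W$ are balls. If $E\subseteq\R^d$ it is therefore determined by the values of the objective functions
\begin{equation}\label{eq:family}
G(x,\theta)=\one_{N\cup W}(x)\left(1+(k-\xi\cdot x)^+\right),\qquad \theta=(N,W,k,\xi),\quad k\in\R,\ \xi\in\R^d .
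\end{equation}
A local martingale has no corridors.

\medskip
Suppose that $X$ does not hit points, and that every $U(x,\cdot)$ is absolutely continuous with respect to one non-atomic $\sigma$-finite measure $m$. Taking the closure adds only countably many points to the range, so $m(R_t)=0$ almost surely by Fubini's theorem. Hence $X$ is thin. This covers the first two of the following examples.

\begin{example}\label{ex:elliptic}
Let $E\subseteq\R^d$ be open, $d\geq2$, and let $X$ be a non-explosive diffusion with generator
\begin{equation}\label{eq:L}
L=\frac12\sum_{i,j}a_{ij}(x)\partial_{ij}+\sum_i\beta_i(x)\partial_i ,
\end{equation}
where $a$ is positive definite and locally H\"older continuous, and $\beta$ is measurable and locally bounded. Then $X$ is a Feller diffusion and $U(x,\cdot)$ has a Lebesgue density, see~\cite{SV}. Fix $y$, and put $r=|a(y)^{-1/2}(x-y)|$ and $u=\log\log(1/r)$. If $\alpha$ is the H\"older exponent then $Lu\leq-\frac12(r\log r)^{-2}+O(r^{\alpha-2})<0$ near $y$. Since $u\to\infty$ at $y$, the process does not hit $y$. Thus $X$ is thin.
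\end{example}

\begin{example}
The analogue in $\R^d$, $d\geq2$, of a generalised diffusion in natural scale is a time change of Brownian motion by a non-atomic speed measure $m$. Any such Feller process is thin, even if $m$ is singular or its support has gaps. An isotropic stable process of index $\alpha\leq d$ in $\R^d$, $d\geq1$, is also thin.
\end{example}

\begin{example}\label{ex:reflect}
Let $E=[0,\infty)$, $x_0=0$ and $\lambda=\sqrt{2\rho}$, and let $X$ be reflecting Brownian motion. By~\cite[Lemma 2.1]{HK}, $V_X(G)=\sup_xG(x)/\cosh\lambda x$. The deterministic flow given by $\cosh\lambda X'_t=e^{\rho t}\cosh\lambda X'_0$ is a Feller diffusion with the same values. So some hypothesis is needed, even for uniqueness among diffusions.
\end{example}

\section{Potentials and Hitting Kernels}

We collect two tools, whose proofs are in the Appendix. Let $X$ be a Feller process. For open $O$ put $\Pi_O(x,\cdot)=\E_x[e^{-\rho H_O};X_{H_O}\in\cdot\,]$, so that $\pi_O=\Pi_O(x_0,\cdot)$. The strong Markov property gives
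\begin{equation}\label{eq:sweep}
Uf=\Pi_OUf \qquad\mbox{whenever $f$ is bounded and vanishes off $O$.}
\end{equation}
We say that a signed measure is zero on a set if its restriction to that set is zero. The first tool is a form of Hunt's classical balayage principle, see~\cite{BG}.

\begin{lemma}\label{l:balayage}
Let $\mu$ be a finite signed measure and let $O$ be open. Then $\mu U=0$ on $O$ if and only if $\mu\Pi_O=0$.
\end{lemma}

The second tool tells us how to recognise a copy of $X$. Given a model $Y$, define the random measures
\[ Z_t(\cdot)=e^{-\rho t}U(Y_t,\cdot). \]
The total mass of $Z_t$ is $e^{-\rho t}/\rho$, whatever the model.

\begin{lemma}\label{l:recognise}
Suppose that for every stopping time $\sigma$, every $\Gamma\in\F_\sigma$ and every closed set $C$, the signed measure
\[ \E[Z_\sigma-Z_\tau;\Gamma],\qquad\mbox{where }\tau=\inf\{t\geq\sigma:Y_t\notin C\}, \]
is non-negative and carried by $C$. Then $Y$ is a copy of $X$.
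\end{lemma}

\section{Application of Potentials to the Inverse Problem for Thin Processes}

Throughout this section $X$ is a thin Feller process and $Y$ is a model with $V_Y=V_X$ on $C_b^+$. We now write $R_t$ for the closed range of $Y$. First we show that $Y$ inherits thinness.

\begin{lemma}\label{l:range}
Almost surely, $Z_t(R_t)=0$ for all $t$.
\end{lemma}

\begin{proof}
Let $\zeta$ be an independent exponential time of rate $\rho$. For open $O$ we have $\Prob(R_\zeta\cap O\neq\emptyset)=\E[e^{-\rho H_O}]=\pi_O(1)$. The families $\{K:K\cap O=\emptyset\}$ form a $\pi$-system which generates the Borel $\sigma$-field on the space of compact sets. By Lemma~\ref{l:envelope}, $R_\zeta$ therefore has the same law for $Y$ as for $X$.

The function $K\mapsto\max_{x\in K}U(x,K)$ is increasing in $K$. It is upper semi-continuous in the Hausdorff metric, because $U(x,\cdot)$ is weakly continuous in $x$. It vanishes at $R_\zeta$ almost surely for $X$, and hence for $Y$. Since $\zeta$ is independent and unbounded, almost surely it vanishes at every $R_t$. Finally, $Y_t\in R_t$.
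\end{proof}

The next lemma is the step from unconditional to conditional information. Optimality gives an inequality between two random measures, and comparing their masses turns it into an equality.

\begin{lemma}\label{l:martingale}
Let $O$ be open, and let $f\in C_b$ satisfy $0\leq f\leq\one_O$. Then $Z_{t\wedge H_O}(f)$ is a martingale.
\end{lemma}

\begin{proof}
Since $e^{-\rho t}Uf(X_t)$ is a supermartingale, $V_X(Uf)=Uf(x_0)$. By (\ref{eq:sweep}) this equals $\pi_O(Uf)$. Both $V(Uf)$ and $\pi_O(Uf)$ are the same for $Y$ as for $X$, so $H_O$ is an optimal stopping time for the reward $Z(f)$. Hence for every stopping time $\sigma\leq H_O$,
\begin{equation}\label{eq:gap}
\Delta^O_\sigma(f):=\E[Z_{H_O}(f)\mid\F_\sigma]-Z_\sigma(f)\geq0 .
\end{equation}
Otherwise we could improve on $H_O$ by stopping at $\sigma$ on the event where (\ref{eq:gap}) fails.

Let $O'\supseteq O$ be open. As $f\leq\one_{O'}$, the time $H_{O'}$ is also optimal. Thus $\Delta^O_{H_{O'}}(f)$ has mean zero, and so it vanishes. It follows that $\Delta_\sigma^O(f)=\Delta_\sigma^{O'}(f)$ for $\sigma\leq H_{O'}$. Choose $g_n\in C_b$ with $f\leq g_n\uparrow\one_{O'}$. Apply (\ref{eq:gap}) to $O'$ and $g_n-f$, and note that $Z_{H_{O'}}(g_n)\leq e^{-\rho\sigma}/\rho=Z_\sigma(E)$. We obtain
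\[ \Delta^O_\sigma(f)\leq\Delta^{O'}_\sigma(g_n)\leq Z_\sigma(E)-Z_\sigma(g_n)\longrightarrow Z_\sigma(E\setminus O'). \]
Fix $t$ and take $\sigma=t\wedge H_{O'}$. Then
\begin{equation}\label{eq:gapbound}
\Delta^O_{t\wedge H_O}(f)\leq Z_t(E\setminus O')\qquad\mbox{almost surely on }\{R_t\cap O'=\emptyset\}.
\end{equation}
Let $O'$ run over the countably many unions of $O$ with finitely many members of a countable base. On $\{t<H_O\}$, those $O'$ which miss $R_t$ are directed upwards and their union is $E\setminus R_t$. On this event (\ref{eq:gapbound}) and Lemma~\ref{l:range} give $\Delta^O_{t\wedge H_O}(f)\leq Z_t(R_t)=0$. On $\{t\geq H_O\}$ the difference is zero by definition. Hence $Z_{t\wedge H_O}(f)=\E[Z_{H_O}(f)\mid\F_t]$.
\end{proof}

\begin{theorem}\label{t:rigid}
Let $X$ be a thin Feller process, and let $Y$ be any model such that $V_Y(G)=V_X(G)$ for all $G\in C_b^+$. Then $Y$ is a copy of $X$.
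\end{theorem}

\begin{proof}
Let $\sigma$, $\Gamma$, $C$ and $\tau$ be as in Lemma~\ref{l:recognise}, and let $f\geq0$ be bounded and Borel. For $\delta>0$, partition $E$ into countably many Borel sets $E_i$, each contained in an open set $O_i$ of diameter at most $\delta$. We can arrange that, for each $i$, either $E_i\subseteq C$ or $O_i\cap C=\emptyset$. Write $f_i=f\one_{E_i}$ and $H_i=H_{O_i}$. Then
\begin{equation}\label{eq:piece}
\E[Z_\sigma(f_i);\Gamma,\sigma\leq H_i]=\E[Z_{\tau\wedge H_i}(f_i);\Gamma,\sigma\leq H_i]\geq\E[Z_\tau(f_i);\Gamma,\tau\leq H_i].
\end{equation}
For continuous functions between $0$ and $\one_{O_i}$ the equality is Lemma~\ref{l:martingale} with optional stopping. It extends to $f_i$ because both sides define finite measures on $O_i$. If $O_i\cap C=\emptyset$ then $\{\sigma\leq H_i\}=\{\tau\leq H_i\}$, and there is equality throughout (\ref{eq:piece}).

Let $T$ be either $\sigma$ or $\tau$. If $E_i$ contains a point at distance more than $\delta$ from $R_T$, then $T\leq H_i$. Therefore
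\[ \E[Z_T(f\one_{\{\dist(\cdot,R_T)>\delta\}});\Gamma]\leq\sum_i\E[Z_T(f_i);\Gamma,T\leq H_i]\leq\E[Z_T(f);\Gamma]. \]
By Lemma~\ref{l:range} the left side tends to the right side as $\delta\downarrow0$. Summing (\ref{eq:piece}) over $i$ and letting $\delta\downarrow0$ gives $\E[Z_\sigma(f);\Gamma]\geq\E[Z_\tau(f);\Gamma]$, with equality if $f=0$ on $C$. Now apply Lemma~\ref{l:recognise}.
\end{proof}

\section{Application of Potentials to the Inverse Problem for General Diffusions}

We now drop thinness and suppose instead that both processes are Feller diffusions. The difficulty is that there may be points which the process has to pass on its way from $x_0$ to $y$. A hitting distribution from $x_0$ says nothing directly about returns from $y$ to such points.

\subsection{Gates and corridors}

Let $\Sigma(x)$ be the support of $U(x,\cdot)$. Thus $z\in\Sigma(x)$ if and only if $\Prob_x(H_N<\infty)>0$ for every ball $N\ni z$. The sets $\{x:\Prob_x(H_N<\infty)>0\}$ are open, so by the strong Markov property $z\in\Sigma(x)$ implies $\Sigma(z)\subseteq\Sigma(x)$.

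\begin{definition}
A point $z$ is a {\em gate} for $y$ if for every ball $W\ni z$ there is a ball $N\ni y$ such that $H_W\leq H_N$, $\Prob_{x_0}$-almost surely. The set of gates for $y$ is denoted $K(y)$.
\end{definition}

This is the continuous counterpart of a dominator in a directed graph. The set $K(y)$ is closed and contains $x_0$ and $y$. Moreover $K(x_0)=\{x_0\}$, and $z\in K(y)$ implies $K(z)\subseteq K(y)$.

\begin{definition}
Let $J\subseteq E$ be an arc, that is a homeomorphic image of $[0,1]$, with endpoints $p$ and $q$. Then $J$ is a {\em corridor} of $X$ from $p$ to $q$ if
\begin{enumerate}
\item[(a)] $q\in\Sigma(x_0)$ and every point of $J$ is a gate for $q$;
\item[(b)] $\Prob_p(H_q<\infty)>0$, and $\Prob_p$-almost surely $X$ stays in $J$ until $H_q$.
\end{enumerate}
\end{definition}

In Example~\ref{ex:reflect} each interval $[0,q]$ is a corridor.

\begin{theorem}\label{t:diffusion}
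Let $X$ and $X'$ be Feller diffusions on $E$ such that $\pi_{N\cup W}=\pi'_{N\cup W}$ for all balls $N$ and $W$. If $X$ has no corridors, then $\Prob'_{x_0}=\Prob_{x_0}$.
\end{theorem}

Here and below a prime marks an object associated with $X'$. The proof occupies Sections~\ref{ss:move} to~\ref{ss:unique}. We first record what the theorem gives in $\R^d$.

\begin{corollary}\label{c:family}
Let $X$ be a Feller diffusion on $E\subseteq\R^d$ which satisfies one of the following conditions:
\begin{enumerate}
\item $X$ is a local martingale under each $\Prob_x$;
\item $X$ solves an SDE with generator (\ref{eq:L}), where $a$ and $\beta$ are locally bounded and $\tr a$ is locally bounded away from zero;
\item $X$ is a regular diffusion on an interval and $x_0$ is an interior point.
\end{enumerate}
Then every Feller diffusion with the same values as $X$ on the family (\ref{eq:family}) has the same law as $X$ when started at $x_0$.
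\end{corollary}

\begin{proof}
Replacing $(k,\xi)$ by $\e(k,\xi)$ and using Lemma~\ref{l:envelope}, we find $\pi_{N\cup W}((k-\xi\cdot x)^+)$ from the values. By the Cram\'er--Wold theorem these numbers determine $\pi_{N\cup W}$. It remains to rule out a corridor $J$ from $p$ to $q$.

Choose $t$ with $\e=\Prob_p(H_q\leq t)>0$. Each $z\in J$ is visited on the way from $p$ to $q$, so $\Prob_z(H_q\leq t)\geq\e$ on $J$. Hence $\E_p[H_q]<\infty$. In Case 1, optional stopping gives $q=p$, which is false.

In Case 2 let $v$ be the first point of $J$ with $|v-p|=r$, where $r$ is small. It\^o's formula for $|X-p|^2$ gives $\E_p[H_v]=O(r^2)$. But $v-p=\E_p\int_0^{H_v}\beta(X_t)\,dt$, so $r=O(r^2)$, which is false.

In Case 3 the gates for $q$ lie between $x_0$ and $q$, so $p$ is an interior point. From $p$ the process at once visits both sides of $p$, and thus leaves $J$.
\end{proof}

\subsection{Moving the starting point}\label{ss:move}

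From now on $X$ and $X'$ are Feller diffusions with $\pi_{N\cup W}=\pi'_{N\cup W}$ for all balls. We do not use the absence of corridors until Lemma~\ref{l:same}, so up to that point the two processes may be interchanged. For a ball $W$ let
\[ A_W=\{y\notin\overline W:\ \Prob_{x_0}(H_N<H_W)>0\mbox{ for every ball }N\ni y\}. \]
Then $z\notin K(y)$ if and only if $y\in A_W$ for all sufficiently small balls $W\ni z$. If $\overline N\cap\overline W=\emptyset$, then $\Prob_{x_0}(H_N<H_W)>0$ if and only if $\pi_{N\cup W}(\overline N)>0$. Hence $A_W$ and $K(y)$ are the same for the two processes.

\begin{lemma}\label{l:move}
If $y\in A_W$ then $\Pi_W(y,\cdot)=\Pi'_W(y,\cdot)$. Consequently, if $\mu$ is a finite signed measure carried by $A_W$, then $\mu U=0$ on $W$ if and only if $\mu U'=0$ on $W$.
\end{lemma}

\begin{proof}
Let $\phi\in C_b$, and let $N$ be a small ball centred at $y$. By the strong Markov property at $H_N$,
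\[ \pi_W(\phi)-\pi_{N\cup W}(\phi\one_{\overline W})=\int_{\overline N}\Pi_W\phi\;d\pi_{N\cup W}. \]
Thus, provided $\Pi_W\phi$ is continuous at $y$,
\begin{equation}\label{eq:move}
\Pi_W\phi(y)=\lim_{N\downarrow\{y\}}\frac{\pi_W(\phi)-\pi_{N\cup W}(\phi\one_{\overline W})}{\pi_{N\cup W}(\overline N)} .
\end{equation}
Let $W_s$ be the ball of radius $s$ concentric with $W=W_r$. The function $s\mapsto\E_y[e^{-\rho H_{W_s}}]$ is monotone. At each of its points of continuity, the open and closed balls of radius $s$ have the same hitting time $\Prob_y$-almost surely. At any path for which these times agree, the functional $e^{-\rho H_{W_s}}\phi(X_{H_{W_s}})$ is continuous. So, for all but countably many $s$, $\Pi_{W_s}\phi$ is continuous at $y$, and likewise $\Pi'_{W_s}\phi$. For such $s<r$ we have $y\in A_{W_s}$, and (\ref{eq:move}) gives $\Pi_{W_s}\phi(y)=\Pi'_{W_s}\phi(y)$. Since $H_{W_s}\downarrow H_W$ as $s\uparrow r$, the first statement follows. The second is then Lemma~\ref{l:balayage}.
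\end{proof}

Taking $\mu=\delta_x$ we find that
\begin{equation}\label{eq:support}
\Sigma(x)\setminus K(x)=\Sigma'(x)\setminus K(x),\qquad x\in E.
\end{equation}

\subsection{The gates lie on a line}

Fix a countable base $\sB$ of balls. Call a continuous path $\omega$ {\em typical for $X$} if, for all $s\leq t$,
\begin{enumerate}
\item[(T1)] whenever $W\in\sB$, $\omega_s\in A_W$ and $\omega[s,t]\cap\overline W=\emptyset$, we have $\omega_t\in A_W$;
\item[(T2)] $\omega_t\in\Sigma(\omega_s)$.
\end{enumerate}
Each property is preserved when paths are concatenated. By taking a small $W\in\sB$ around a point outside $K(\omega_s)\cup\omega[s,t]$, we see that (T1) implies
\begin{equation}\label{eq:gates}
K(\omega_t)\subseteq K(\omega_s)\cup\omega[s,t],\qquad s\leq t.
\end{equation}

\begin{lemma}\label{l:typical}
For every $x$, $\Prob_x$-almost every path is typical for $X$.
\end{lemma}

\begin{proof}
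Fix $W\in\sB$. The complement of $A_W\cup\overline W$ is the union of those $N\in\sB$ which miss $\overline W$ and satisfy $\Prob_{x_0}(H_N<H_W)=0$. Take such an $N$, and let $y\in A_W$. The set of paths $\{H_N<H_{\overline W}\}$ is open. If it had positive probability from $y$, it would have positive probability from every point of a closed ball around $y$. The strong Markov property would then give $\Prob_{x_0}(H_N<H_W)>0$, a contradiction. Hence from any $y\in A_W$ the process stays in $A_W$ before $H_{\overline W}$.

For rational $u\geq0$ let $T_u$ be the first time in $[u,\infty)$ at which $X$ is in the closed set $A_W\cup\overline W$. Almost surely, for every $u$, the path stays in $A_W$ from $T_u$ until it is next in $\overline W$. Given $s\leq t$ as in (T1), choose a rational $u\leq s$ such that $X[u,t]$ misses $\overline W$. Then $T_u\leq s$, and so $X_t\in A_W$.

For (T2), let $N\in\sB$. The set $\{x:\Prob_x(H_N<\infty)=0\}$ is closed, and almost surely $N$ is not visited at or after the first entry into it. Now let $N$ vary.
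\end{proof}

Let $D'$ be the set of endpoints of finite paths which start at $x_0$ and are typical for $X'$. Let $D\supseteq D'$ be the set of endpoints of finite paths which start in $D'$ and are typical for $X$. By Lemma~\ref{l:typical},
\begin{equation}\label{eq:stay}
\mbox{from any $x\in D'$, almost surely $X'$ stays in $D'$ and $X$ stays in $D$.}
\end{equation}
We shall not need $D$ or $D'$ to be measurable.

\begin{lemma}\label{l:order}
Let $y\in D$. Then $K(y)$ is a compact subset of $D$, and it is totally ordered by the relation $z\leq w$ if $z\in K(w)$. There is an increasing homeomorphism from $K(y)$ onto a compact subset of $\R$. If $z<w$ in $K(y)$ then $w\in\Sigma(z)\cap\Sigma'(z)$.
\end{lemma}

\begin{proof}
Take a path $\omega$ from $x_0$ to $y=\omega_t$ which is typical for $X'$ on $[0,u]$ and for $X$ on $[u,t]$. It satisfies (\ref{eq:gates}), and in particular $K(\omega_s)\subseteq\omega[0,s]$. So $K(y)$ is compact and contained in $D$.

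For $z\in K(y)$ let $s_-(z)$ and $s_+(z)$ be the first and last visits of $\omega$ to $z$. Suppose $s_+(z)<s_+(w)$. By (\ref{eq:gates}), $z\in K(w)\cup\omega[s_+(w),t]$, so $z\in K(w)\subseteq\omega[0,s_-(w)]$. Hence $s_-(z)<s_-(w)$, and therefore $w\notin K(z)$. Thus the relation is a total order, and it agrees with the orders given by $s_-$ and by $s_+$. The rays
\[ \{z\leq w\}=K(y)\cap\omega[0,s_-(w)],\qquad \{z\geq w\}=K(y)\cap\omega[s_+(w),t] \]
are closed. So the order topology is Hausdorff and coarser than the given compact topology, and the two coincide. It is standard that a compact metrisable ordered space has an increasing embedding in $\R$.

Let $z<w$. If $s_-(w)\leq u$ then $w\in\Sigma'(z)$ by (T2), and if $s_-(z)\geq u$ then $w\in\Sigma(z)$. In the remaining case (T2) and (\ref{eq:support}) give
\[ w\in\Sigma(\omega_u)\setminus K(\omega_u)\subseteq\Sigma'(\omega_u)\subseteq\Sigma'(z). \]
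Since $w\notin K(z)$, (\ref{eq:support}) shows in every case that $w$ lies in both $\Sigma(z)$ and $\Sigma'(z)$.
\end{proof}

We identify $K(y)$ with its image in $\R$. Its least element is $x_0$ and its greatest is $y$. Note that every non-trivial real interval $[p,q]\subseteq K(y)$ is an arc which satisfies condition (a) for a corridor.

\subsection{Potentials carried by the gates}

Lemma~\ref{l:move} compares $U$ and $U'$ away from the gates. The following lemma extends the comparison across them.

\begin{lemma}\label{l:across}
Let $y\in D$ and $c\in K(y)$, and let $B$ be a closed set with $B\cap K(y)=\{z\in K(y):z\geq c\}$. Let $\mu$ be a finite signed measure on $B$ such that $\mu U=0$ off $B\cup K(y)$. Then either $\mu U=0$ off $B$, or there are $p<q<y$ such that $[p,q]\subseteq K(y)$ is a corridor of $X$ from $p$ to $q$. The same holds for $U'$ and $X'$.
\end{lemma}

\begin{proof}
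Let $F=B\cup K(y)$, $I=F\setminus B$ and $T=H_{E\setminus F}$. Write $\Pi=\Pi_{E\setminus F}$, and let $U^F=U-\Pi U$ be the potential kernel of the process killed at $T$. By Lemma~\ref{l:balayage}, $\mu\Pi=0$, and so $\mu U=\mu U^F$.

The set $F$ is the union of the closed sets $B$ and $K(c)$, which meet only at $c$. A path in $F$ can therefore pass between $B$ and $I$ only through $c$. Put $\kappa=\int\mu(dx)\,\E_x[e^{-\rho H_c};H_c\leq T]$. The strong Markov property gives
\[ \mu U=\kappa\,U^F(c,\cdot)\quad\mbox{and}\quad 0=\mu\Pi=\kappa\,\Pi(c,\cdot)\qquad\mbox{on }I. \]
Suppose that $\mu U$ is not zero on $I$. Then $\kappa\neq0$, $U^F(c,I)>0$ and $\Pi(c,I)=0$.

Under $\Prob_c$ consider the infimum of the points of $K(c)$ visited up to time $T$, and let $p$ be its essential infimum. Then $p<c$. By continuity of paths $[p,c]\subseteq K(y)$, and $\Prob_c(H_z<T)>0$ for each $z\in(p,c)$. Apply the strong Markov property at $H_z$. It shows that, $\Prob_z$-almost surely, the process does not visit $K(c)\setminus[p,c]$ up to time $T$, and that $X_T\notin I$ if $T<\infty$. Hence from each $z\in(p,c)$ the process stays in $[p,c]$ until $H_c$.

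The paths which visit $E\setminus[p,c]$ strictly before $H_c$ form an open set. Letting $z\downarrow p$, we see that the process also stays in $[p,c]$ until $H_c$ when started at $p$. By Lemma~\ref{l:order}, $c\in\Sigma(p)$, so each $q\in(p,c)$ is reached from $p$ with positive probability. Thus $[p,q]$ is a corridor. The conclusions of Lemma~\ref{l:order} are symmetric in $X$ and $X'$, so the same proof applies to $X'$.
\end{proof}

\begin{lemma}\label{l:same}
If $X$ has no corridors, then the second alternative in Lemma~\ref{l:across} does not occur for $X'$.
\end{lemma}

\begin{proof}
Suppose that $[p,q]\subseteq K(y)$ is a corridor of $X'$, with $p<q<y$. Fix $w\in(p,q)$. For $v\in\{w,q\}$ put $\theta_v=\E'_p[e^{-\rho H_v}]$ and $\mu_v=\delta_p-\theta_v\delta_v$. Then $0<\theta_q<\theta_w$, and $\mu_vU'$ is carried by $[p,q]$.

Since $K(p)$ and $K(v)$ are contained in $K(q)$, Lemma~\ref{l:move} shows that $\mu_vU=0$ off $K(q)$. Apply Lemma~\ref{l:across} to $X$, with $q$ in place of $y$ and $B=[p,q]$. It gives $\mu_vU=0$ on $O=E\setminus[p,q]$. By Lemma~\ref{l:balayage},
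\[ \gamma:=\Pi_O(p,\cdot)=\theta_w\Pi_O(w,\cdot)=\theta_q\Pi_O(q,\cdot). \]
Here $\gamma\neq0$, because $y\in O\cap\Sigma(p)$.

For $x\in\{p,q\}$ we split according to whether $H_O<H_w$, and obtain
\[ \Pi_O(x,\cdot)=\nu_x+\eta_x\Pi_O(w,\cdot),\qquad \eta_x=\E_x[e^{-\rho H_w};H_w\leq H_O]\leq1 . \]
The measure $\nu_p$ is carried by $[p,w)$, and $\nu_q$ by $(w,q]$. Now $\nu_q=(1/\theta_q-\eta_q/\theta_w)\gamma$ is a strictly positive multiple of $\gamma$, so $\gamma$ is carried by $(w,q]$. But $\nu_p$ is also a multiple of $\gamma$, so $\nu_p=0$. Hence $\Prob_p(H_O<H_w)=0$ and $\eta_p>0$. This makes $[p,w]$ a corridor of $X$, a contradiction.
\end{proof}

\subsection{Uniqueness}\label{ss:unique}

\begin{proof}[Proof of Theorem~\ref{t:diffusion}]
Let $C$ be closed, let $O=E\setminus C$ and let $x\in D'$. We claim that
\begin{equation}\label{eq:allhit}
\Pi_O(x,\cdot)=\Pi'_O(x,\cdot).
\end{equation}
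Take $f\in C_b$ which vanishes on a neighbourhood of $C$, and consider the bounded continuous process $M_t=e^{-\rho t}Uf(X'_t)$. Let $\tau_r=\inf\{t:\dist(X'_t,X'_0)>r\}$.

First we show that, for each $y\in D\cap C$ and all small $r$, the process $M$ stopped at $\tau_r$ is a $\Prob'_y$-martingale. Let $B_r$ be the closed ball of radius $r$ centred at $y$, and put
\[ c=\min(K(y)\cap B_r),\qquad B=B_r\cup\{z\in K(y):z\geq c\}. \]
By Lemma~\ref{l:order} the diameter of $B$ tends to zero with $r$, so we may assume $f=0$ on $B$. For a stopping time $T\leq\tau_r$ let $\mu=\delta_y-\E'_y[e^{-\rho T};X'_T\in\cdot\,]$. Both $\mu$ and $\mu U'$ are carried by $B_r$. Each $z\notin B_r\cup K(y)$ lies in some $W\in\sB$ with $\overline W\cap B_r=\emptyset$ and $y\in A_W$. By (T1), $\mu$ is carried by $A_W$, so $\mu U=0$ on $W$ by Lemma~\ref{l:move}. Thus $\mu U=0$ off $B\cup K(y)$, and by Lemma~\ref{l:across} it is zero off $B$. Therefore $\E'_y[M_T]=M_0$, as required.

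Next we patch these local statements together under $\Prob'_x$. Consider the stopping times $T\leq H_O$ such that $M$ stopped at $T$ is a martingale. This family is closed under maxima and under increasing limits of sequences, so it has an essentially largest element $T^*$. Let $S_n$ be the Borel set of those $y$ for which $M$ stopped at $\tau_{1/n}$ is a $\Prob'_y$-martingale. On $\{T^*<H_O\}$ we have $X'_{T^*}\in D\cap C\subseteq\bigcup_nS_n$, by (\ref{eq:stay}). If $\{T^*<H_O,\,X'_{T^*}\in S_n\}$ had positive probability for some $n$, the strong Markov property would allow us to prolong $T^*$ on that event. Hence $T^*=H_O$.

Letting $f$ vary, we conclude that $(\delta_x-\Pi'_O(x,\cdot))U=0$ on $O$. By Lemma~\ref{l:same} and (\ref{eq:stay}), the argument applies equally with the processes interchanged. Lemma~\ref{l:balayage} now gives
\begin{equation}\label{eq:both}
\Pi_O(x,\cdot)=\Pi'_O\Pi_O(x,\cdot),\qquad \Pi'_O(x,\cdot)=\Pi_O\Pi'_O(x,\cdot).
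\end{equation}
Comparing masses, $\Pi_O1(x)\leq\Pi'_O1(x)\leq\Pi_O1(x)$. So $\Pi_O1(z)=1$ for $\Pi'_O(x,\cdot)$-almost every $z$. Because $\rho>0$, from such a $z$ we have $H_O=0$ almost surely, and $\Pi_O(z,\cdot)=\delta_z$. The first identity in (\ref{eq:both}) therefore reduces to (\ref{eq:allhit}).

Finally, regard $X'$ under $\Prob'_{x_0}$ as a model. It stays in $D'$. By the strong Markov property and (\ref{eq:allhit}), in the notation of Lemma~\ref{l:recognise},
\[ \E'_{x_0}[Z_\sigma-Z_\tau;\Gamma]=\E'_{x_0}[e^{-\rho\sigma}(U-\Pi_OU)(X'_\sigma,\cdot);\Gamma]. \]
The kernel $U-\Pi_OU$ gives the discounted occupation measure of $X$ before it leaves $C$. So this measure is non-negative and carried by $C$, and $X'$ is a copy of $X$.
\end{proof}

\section{Further examples and remarks}

\subsection{A fake Brownian motion on the line}

By Corollary~\ref{c:family}, linear Brownian motion is determined among Feller diffusions by its values. However, it is not thin, and this leaves room to change its behaviour on ground which it has already covered.

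\begin{proposition}\label{p:fake}
Let $B$ be Brownian motion on $\R$ started at $0$. There is a continuous martingale $Y$, which is not a Brownian motion, such that $V_Y=V_B$ on $C_b^+$.
\end{proposition}

\begin{proof}
Let $\lambda=\sqrt{2\rho}$, and define $\delta>0$ by $e^{\rho\delta}=\cosh\lambda/\cosh(\lambda/2)$. Let $S$ be the first return of $B$ to $0$ after it has visited both $-1$ and $1$. Put $Y_t=\int_0^t\eta_s\,dB_s$, where $\eta=1$ up to $S$, then $\eta=0$ up to $S+\delta$, then $\eta=2$ until the next time $T$ at which $|Y|=1$, and $\eta=1$ thereafter. Then
\begin{equation}\label{eq:gadget}
\E[e^{-\rho(T-S)};Y_T=\pm1\mid\F_S]=\frac{e^{-\rho\delta}}{2\cosh(\lambda/2)}=\frac{1}{2\cosh\lambda},
\end{equation}
which is the discounted exit distribution of Brownian motion from $(-1,1)$.

Let $G\in C_b^+$, and let $v(x)$ be the Brownian value from the starting point $x$. It is classical (see~\cite{DK}) that $v\geq G$ is bounded and continuous, that $e^{-\rho t}v(B_t)$ is a supermartingale, and that the hitting time of $\{v=G\}$ is optimal. If $\{v=G\}$ meets $[-1,1]$, it is reached by time $S$. If not, it is not visited during $[S,T]$. In either case, using (\ref{eq:gadget}), this rule earns the same for $Y$ as for $B$. Hence $V_Y(G)\geq v(0)$.

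Conversely, $v''\leq\lambda^2v$ in the sense of distributions. So the solution of $h''=\lambda^2h$ with $h(0)=v(0)$ and $h'(0)=v'(0+)$ satisfies $h\geq v\geq0$. For a stopping time $\tau\in[S,T]$ we have
\[ e^{-\rho\tau}v(Y_\tau)\leq e^{-\rho\tau}h(Y_\tau)\leq\E[e^{-\rho T}h(Y_T)\mid\F_\tau]. \]
Indeed, on $\{\tau\leq S+\delta\}$ the right side equals $e^{-\rho S}h(0)$, by the calculation in (\ref{eq:gadget}). On $[S+\delta,T]$ the process $e^{-\rho t}h(Y_t)$ is a submartingale. It follows that $\E[e^{-\rho\tau}v(Y_\tau)\mid\F_S]\leq e^{-\rho S}v(0)$. Before $S$ and after $T$ the process $e^{-\rho t}v(Y_t)$ is a supermartingale. Combining the three periods gives $V_Y(G)\leq V_Y(v)\leq v(0)$.
\end{proof}

\subsection{Recovering the coefficients}

In the smooth elliptic case the inversion is constructive. The following linear system takes the place of the formula $\sigma^2=2\rho\varphi/\varphi''$ of~\cite{HK}.

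\begin{proposition}\label{p:construct}
In Example~\ref{ex:elliptic}, suppose that $E$ is connected and that $a$ and $\beta$ are smooth. Let $y\neq x_0$. Consider the functions $h=\Pi_W\phi$, where $\phi\in C_b$ and $W$ is a Euclidean ball with closure in $E\setminus\{x_0,y\}$. Near $y$ they are given in terms of the values of (\ref{eq:family}) by Lemma~\ref{l:envelope} and (\ref{eq:move}). The pair $(a(y),\beta(y))$, with $a(y)$ symmetric, is the unique solution of
\[ \frac12\sum_{i,j}a_{ij}(y)\,\partial_{ij}h(y)+\sum_i\beta_i(y)\,\partial_ih(y)=\rho h(y)\qquad\mbox{for all such }h . \]
\end{proposition}

\begin{proof}
Since $d\geq2$ the set $E\setminus\overline W$ is connected, and by the support theorem it equals $A_W$. On this set $h$ is smooth and $Lh=\rho h$. So (\ref{eq:move}) applies and the true coefficients solve the system.

The difference of two solutions defines a functional $\ell(u)$ which is a combination of first and second derivatives of $u$ at $y$, and which annihilates every $h$. By interior elliptic estimates $f\mapsto\ell(Uf)$ is a distribution. By (\ref{eq:sweep}) its support lies in $\{x_0,y\}$, so near $y$ it has the form $Q(\partial)f(y)$ for a polynomial $Q$. For smooth $u$ supported near $y$ we have $u=U(\rho-L)u$, and hence $\ell(u)=Q(\partial)(\rho-L)u(y)$. If $Q$ had degree $n\geq1$, the right side would have order exactly $n+2$. So $Q$ is constant. Taking $u=1$ near $y$ gives $Q=0$, and thus $\ell=0$.
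\end{proof}

\subsection{Remaining questions}

Proposition~\ref{p:construct} produces the only possible smooth elliptic candidate for a given set of values. Whether the candidate is consistent with them must be checked by solving the forward problem. We have not found an intrinsic condition for existence, such as convexity provides on the line. We also do not know whether basket puts alone would suffice in place of (\ref{eq:family}) when the correlations are given. Finally, Example~\ref{ex:reflect} shows that corridors cannot simply be ignored, but we do not claim that every corridor destroys uniqueness.

\section{Applications to Finance}

Consider $d\geq2$ assets in a time-homogeneous local volatility model on $E=(0,\infty)^d$,
\begin{equation}\label{eq:stock}
dX^i_t=(\rho-\delta_i)X^i_t\,dt+X^i_t\sum_j\sigma_{ij}(X_t)\,dB^j_t .
\end{equation}
Here $\rho$ is the interest rate, $\delta_i$ is a dividend yield, and the matrix $\sigma$ is bounded, invertible and locally H\"older continuous. Then $V_X(G)$ is today's price of the perpetual American option with payoff $G$. Example~\ref{ex:elliptic}, Theorem~\ref{t:rigid} and Corollary~\ref{c:family} give the following.

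\begin{corollary}
Any model which agrees with (\ref{eq:stock}) on the prices of all perpetual American options with payoffs in $C_b^+$ is a copy of (\ref{eq:stock}). Among Feller diffusions the contracts (\ref{eq:family}) suffice. In particular their prices determine the dividend yields, the local volatilities and the local correlations.
\end{corollary}

The situation for European options is quite different. By Gy\"ongy's theorem~\cite{Gyongy}, a non-degenerate It\^o process with bounded coefficients shares its marginals with a local volatility model, in general a time-dependent one. There are also many martingales with Brownian marginals, see~\cite{BLPS} and the references there. Hobson and Neuberger~\cite{HN} show that models which agree on European prices can disagree widely on American ones. The corollary shows that, with two or more assets, disagreement is unavoidable. If a price process is not itself time-homogeneous Markov, for instance because its volatility is stochastic or path-dependent, then no model (\ref{eq:stock}) reproduces its perpetual American prices.

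Even among smooth time-homogeneous martingale diffusions, perpetual American prices can carry information which European prices of all maturities do not. The following elementary example shows this.

\begin{example}
In $\R^2$ let $x_0=0$, $\beta=0$ and $x^\perp=(-x_2,x_1)$. Put
\[ a(x)=\mathrm{Id}+\chi(|x|)\,(x\otimes x^\perp+x^\perp\otimes x), \]
where $\chi\in C_c^\infty(0,\infty)$ is small and not identically zero. Since $\tr a=2$ and $x\cdot a(x)x=|x|^2$, the process $|X|$ is a two-dimensional Bessel process. The law of $X$ is invariant under rotations. Hence $X$ has the marginals of planar Brownian motion, and the two models give the same price to every European option. By Corollary~\ref{c:family} they give different prices to some contract in (\ref{eq:family}).
\end{example}

\appendix
\section{Proofs}

\subsection{Values and hitting distributions}

\begin{proof}[Proof of Lemma~\ref{l:envelope}]
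Truncating $\phi$ off $\overline O$, we may assume that $0\leq\phi\leq b$. Let $G_\e=\one_O(1+\e\phi)$ for $\e\geq0$, and write $H=H_O$. The hitting times $\tau_n$ of $\{\dist(\cdot,E\setminus O)>1/n\}$ decrease to $H$, and $Y_{\tau_n}\in O$ when $\tau_n<\infty$. By right-continuity,
\[ V_Y(G_\e)\geq\pi_O(1)+\e\pi_O(\phi). \]
Stopping before $H$ earns nothing, and $e^{-\rho s}(1+\e b)\leq1$ for $s\geq\e b/\rho$. Hence
\[ V_Y(G_\e)\leq\pi_O(1)+\e\,\E\Big[e^{-\rho H}\sup_{0\leq s\leq\e b/\rho}\phi(Y_{H+s})\Big]. \]
So $V_Y(\one_O)=\pi_O(1)$, and the formula follows by right-continuity and bounded convergence. For the last statement, $G_\e$ is an increasing limit of functions in $C_b^+$, and $V_Y$ commutes with increasing limits.
\end{proof}

\subsection{Potentials}

\begin{proof}[Proof of Lemma~\ref{l:balayage}]
If $\mu\Pi_O=0$ then $\mu U=0$ on $O$ by (\ref{eq:sweep}). Conversely, suppose $\mu U=0$ on $O$. Let $\Lambda_t=\int_0^t\one_O(X_s)\,ds$, and for $\phi\in C_b$ put
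\[ \phi_n(x)=\E_x\int_0^\infty e^{-\rho t}\phi(X_t)\,ne^{-n\Lambda_t}\,d\Lambda_t . \]
The Markov property gives the Feynman--Kac identity $\phi_n=U(n\one_O(\phi-\phi_n))$, so $\mu(\phi_n)=0$. Since $O$ is open and paths are right-continuous, $\Lambda_t>0$ if and only if $t>H_O$. Thus $\phi_n\to\Pi_O\phi$ boundedly, and $\mu\Pi_O\phi=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:recognise}]
Fix $f\in C_b$, $s\geq0$, $\Gamma\in\F_s$ and $\e>0$. For integers $k$ let $C_k=\{|f-k\e|\leq\e\}$. Put $T_0=s$. Given $T_n<\infty$, let $k_n$ be the integer with $-\e/2\leq f(Y_{T_n})-k_n\e<\e/2$, and let $T_{n+1}=\inf\{t\geq T_n:Y_t\notin C_{k_n}\}$. Then $f(Y)$ changes by at least $\e/2$ between successive finite times $T_n$. Since $Y$ has left limits, $T_n\to\infty$.

Let $\Gamma_{n,k}=\Gamma\cap\{T_n<\infty,\,k_n=k\}$. By hypothesis $\E[Z_{T_n}-Z_{T_{n+1}};\Gamma_{n,k}]$ is a non-negative measure on $C_k$. Its mass is $m_{n,k}=\E[\int_{T_n}^{T_{n+1}}e^{-\rho t}dt;\Gamma_{n,k}]$. Hence
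\[ \left|\E\Big[Z_{T_n}(f)-Z_{T_{n+1}}(f)-\int_{T_n}^{T_{n+1}}e^{-\rho t}f(Y_t)\,dt;\Gamma_{n,k}\Big]\right|\leq2\e\,m_{n,k}. \]
The masses sum to at most $1/\rho$. Summing over $n$ and $k$ and letting $\e\downarrow0$, we obtain
\[ \E[Uf(Y_s);\Gamma]=\int_0^\infty e^{-\rho t}\,\E[f(Y_{s+t});\Gamma]\,dt . \]
Since $U$ preserves $C_b$ we may iterate. For every $n\geq0$,
\[ \int_0^\infty\frac{t^n}{n!}e^{-\rho t}\,\E[f(Y_{s+t});\Gamma]\,dt=\E[U^{n+1}f(Y_s);\Gamma]=\int_0^\infty\frac{t^n}{n!}e^{-\rho t}\,\E[P_tf(Y_s);\Gamma]\,dt . \]
So the bounded right-continuous functions $t\mapsto\E[f(Y_{s+t});\Gamma]$ and $t\mapsto\E[P_tf(Y_s);\Gamma]$ have Laplace transforms with the same Taylor series at $\rho$. They are therefore equal.
\end{proof}

\end{document}
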